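\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Hst}{\Homeo_{\mathrm{st}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}

\title{The Pontryagin sphere and acyclic homeomorphism groups}
\author{Claude}
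\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the homology of the discrete group of homeomorphisms of the
Pontryagin sphere. Its orientation-preserving subgroup is acyclic and boundedly
acyclic, and so is the full homeomorphism group of the non-orientable Pontryagin
surface. In every dimension $n\ge2$ the same holds for the group of stable
homeomorphisms of a tree of smooth manifolds with a summand $S^1\times S^{n-1}$.

These results come from an acyclicity theorem for a class of Peano continua that
we call \emph{flexible}, together with a stable homeomorphism theorem in
dimension two.
\end{abstract}

\section{Introduction}

This paper is about the homeomorphism group of the Pontryagin sphere $\Pi$.
To build $\Pi$, one attaches small handles to a dense family of discs in a closed
oriented surface, does the same on each handle, and passes to the limit.
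Using cross-caps instead of handles gives the Pontryagin surface $\Pi_2$.
Both are homogeneous continua of dimension two. They are among the few explicit
spaces known to be boundaries of hyperbolic groups \cite{Sw20b}, and they are
limit sets of convex cocompact reflection groups \cite{DLMR26}.

All groups in this paper are discrete. A group is \emph{acyclic} if its integral
homology vanishes in positive degrees, and \emph{boundedly acyclic} if its real
bounded cohomology does. Mather \cite{Mat71} and Matsumoto--Morita \cite{MM85}
established these two properties for the compactly supported group
$\Homeo_c(\IR^n)$. For a closed manifold, Thurston \cite{Thu74} identified the
homology of the homeomorphism group with that of the classifying space of the
corresponding topological group. For example, $\Homeo^+(S^2)$ has the homology of
$BSO(3)$. Beyond manifolds, Sergiescu and Tsuboi \cite{ST96} proved that the
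homeomorphism groups of the Menger compacta are acyclic. More recent computations
treat the bounded cohomology of the homeomorphism groups of the circle, discs,
Euclidean spaces and the Cantor set \cite{MN23,FMN24,An22}, and the homology of
some big mapping class groups \cite{PW24}.

To our knowledge, neither the homology nor the bounded cohomology has been
computed for $\Pi$ or $\Pi_2$. We determine both in all degrees. Let
$\Homeo^+(\Pi)$ be the group of homeomorphisms that act trivially on
$\check H^2(\Pi;\IZ)\cong\IZ$.

\begin{theorem}\label{A}
The groups $\Homeo^+(\Pi)$ and $\Homeo(\Pi_2)$ are acyclic and boundedly acyclic.
In particular, the orientation character $\Homeo(\Pi)\to\IZ/2$ is an isomorphism
on integral homology.
\end{theorem}

Thus oriented flat $\Pi$-bundles have no characteristic classes of positive
degree, even though $\Pi$ has a fundamental class and is an inverse limit of
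surfaces along maps of degree one.

\subsection*{Trees of manifolds}

Starting from any closed connected $n$-manifold $M$, either oriented or
non-orientable, the same process yields the \emph{tree of manifolds} $\cX(M)$
\cite{Jak91,Sw20a}. We have $\Pi=\cX(T^2)$ and $\Pi_2=\cX(\RP^2)$. For smooth $M$,
the space $\cX(M)$ is the boundary of a hyperbolic group whenever $M$ is
non-orientable or an oriented boundary \cite[Theorem 1]{Sw20b}.

\begin{defn}
We say that $M$ \emph{has a handle} if $S^1\times S^{n-1}$ is a connected summand
of $\#^kM$ for some $k\ge1$. The group $\Hst(X)$ of \emph{stable homeomorphisms}
of a space $X$ is generated by the homeomorphisms that are the identity on some
non-empty open set.
\end{defn}

Both $T^2$ and $\RP^2$ have a handle, as $\#^3\RP^2\cong T^2\#\RP^2$.

\begin{theorem}\label{B}
Let $M$ be a closed connected smooth manifold of dimension $n\ge2$, oriented or
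non-orientable, that has a handle. Then $\Hst(\cX(M))$ is acyclic and boundedly
acyclic. So is $\Homeo_c(\cX(M)\setminus F)$ for every non-empty finite set $F$.
\end{theorem}

Some hypothesis on $M$ is needed, since $\cX(S^2)\cong S^2$.

\subsection*{Stable homeomorphisms in dimension two}

For spheres, the equality $\Hst(S^n)=\Homeo^+(S^n)$ is the stable homeomorphism
theorem \cite{Kir69,Qui82}. A homeomorphism of $\cX(M)$ need not respect the
manifolds from which the space was built, so that theorem does not apply to it.
The next result lets us pass from Theorem \ref{B} to Theorem \ref{A}.

\begin{theorem}\label{C}
We have $\Hst(\Pi)=\Homeo^+(\Pi)$ and $\Hst(\Pi_2)=\Homeo(\Pi_2)$.
\end{theorem}

The closest earlier result known to us is the theorem of Daverman and Thickstun
\cite{DT19} that monotone self-maps of $\Pi$ of degree one are limits of
homeomorphisms. We do not know whether Theorem \ref{C} extends to $n\ge3$.
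In dimension two we can also treat arbitrary open subsets.

\begin{corollary}\label{D}
For every proper open subset $U$ of $\Pi$ or of $\Pi_2$, the group $\Homeo_c(U)$
is acyclic.
\end{corollary}

This is reminiscent of Harer's theorem \cite{Har85} that the stable homology of
mapping class groups does not depend on the number of boundary components.

\subsection*{Flexible continua}

The proof of Theorem \ref{B} uses only two properties of $\cX(M)$. First, there
are many \emph{compressible} open sets, inside which every compact subset can be
made arbitrarily small. Second, finitely many routes through a given finite set
can be thinned until they meet only near that set and lie in a common compressible
open set. We call a Peano continuum with these properties \emph{flexible}
(definition \ref{def:flexible}).

\begin{theorem}[Acyclicity theorem]\label{E}
If $X$ is a flexible continuum, then $\Hst(X)$ is acyclic and boundedly acyclic.
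So is $\Homeo_c(X\setminus F)$ for every non-empty finite set $F$.
\end{theorem}

Resolving by germs at points, as in \cite{MN23,FMN24}, reduces the first statement
to the second. When $|F|\ge2$, however, Mather's argument does not apply to
$X\setminus F$, because a compact set that separates the points of $F$ cannot be
moved into a small ball away from $F$. We therefore resolve a second time, by
germs along continua that contain $F$. These continua are chosen so that the
complement of any finite union of them is compressible. The resolution is acyclic
because finitely many homeomorphisms can be spliced together along thin routes.

\subsection*{Outline}

Sections \ref{sec:flexible} and \ref{sec:acyclic} make no reference to manifolds.
The first develops the topology of flexible continua and the second proves
Theorem \ref{E}. In section \ref{sec:trees} we check that trees of manifolds with
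a handle are flexible, which gives Theorem \ref{B}. Section \ref{sec:stable} proves
Theorem \ref{C} by surgery with bounded control over the plane, and deduces
Theorem \ref{A} and Corollary \ref{D}.

\section{Flexible continua}\label{sec:flexible}

Here we define flexible continua and show that the classical arguments of Brown
\cite{Bro60} and Mather \cite{Mat71} can be carried out in them.

\subsection{Definition}

Let $X$ be a Peano continuum, by which we mean a compact, connected, locally
connected metric space with more than one point. For a closed set $K\subset X$ we
write $\cH(K)=\Homeo_c(X\setminus K)$ for the group of homeomorphisms of $X$ that
are the identity near $K$. By local connectivity, every connected open
neighbourhood of a finite set contains the closure of another such neighbourhood.

\begin{defn}
A non-empty open set $\Omega\subset X$ is \emph{compressible} if for every compact
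$C\subset\Omega$ and every non-empty open $O\subset\Omega$ there is
$s\in\Homeo_c(\Omega)$ with $s(C)\subset O$. A non-empty closed set is
\emph{cellular} if it has a neighbourhood basis of compressible open sets.
\end{defn}

Compressibility depends only on the homeomorphism type of $\Omega$, and a
compressible set is never compact.

\begin{defn}\label{def:flexible}
The continuum $X$ is \emph{flexible} if it satisfies the following conditions.
\begin{itemize}
\item[(F1)] Every point is cellular. Every non-empty open set contains a closed
set $D$ with non-empty interior such that $X\setminus D$ is compressible.
\item[(F2)] Let $F$ be a non-empty finite set, $O$ a neighbourhood of $F$, and
$U_1,\dots,U_m$ connected open neighbourhoods of $F$. Then there are connected
open sets $V_i$ with $F\subset V_i\subset U_i$, and a compressible open set
$\Omega$, such that
\[
V_i\cap V_j\subset O\quad(i\ne j)
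\qquad\text{and}\qquad
\bigcup_iV_i\subset\Omega\subset\bigcup_iU_i .
\]
\end{itemize}
\end{defn}

From now until the end of section \ref{sec:acyclic} we assume that $X$ is flexible.

\subsection{Cellular sets}

\begin{lem}\label{lem:cellular}
Let $A$ and $A'$ be cellular subsets of a compressible open set $N_0$. Then there
is a homeomorphism $X\setminus A\to X\setminus A'$ that is the identity outside
$N_0$.
\end{lem}

\begin{proof}
Consider pairs $(h,N)$ of a homeomorphism of $X$ and a compressible open set such
that $A\subset N$ and $A'\subset h(N)$. Given such a pair, choose an arbitrarily
small compressible neighbourhood $N^*$ of $A$ with closure in $N$, and choose
$s\in\Homeo_c(N)$ with $s(h^{-1}A')\subset N^*$. Then $(hs^{-1},N^*)$ is again
such a pair, and $hs^{-1}=h$ outside $N$. The same step can be applied to
$(h^{-1},h(N))$ with the roles of $A$ and $A'$ exchanged.

Start from $(\id,N_0)$ and alternate the two steps. We obtain pairs $(h_j,N_j)$
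with $\ol{N_{j+1}}\subset N_j$ and $h_{j+1}=h_j$ outside $N_j$, such that
$\bigcap N_j=A$ and $\bigcap h_j(N_j)=A'$. The restrictions of the $h_j$ to the
open sets $X\setminus\ol{N_j}$ fit together to form the required homeomorphism.
\end{proof}

We will often use that a homeomorphism $X\setminus\{x\}\to X\setminus\{y\}$ extends
to $X$, which is the one-point compactification of both sides.

\begin{cor}\label{cor:cellular}
\begin{itemize}
\item[(i)] The complement of a compressible open set is cellular.
\item[(ii)] For every finite set $E$, the group $\cH(E)$ is transitive on
$X\setminus E$.
\item[(iii)] The complements of cellular sets are compressible, and they are all
homeomorphic to one another.
\end{itemize}
\end{cor}

\begin{proof}
(i) Let $\Omega$ be compressible and $C\subset\Omega$ compact. Choose
$D\subset\Omega$ as in (F1) and $s\in\Homeo_c(\Omega)$ with $s(C)\subset D$. Then
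$X\setminus s^{-1}(D)$ is a compressible neighbourhood of $X\setminus\Omega$ that
misses $C$.

(ii) Let $x,y\notin E$. Apply (F2) with $F=\{x,y\}$, $O=X\setminus E$, $m=|E|+1$
and all $U_i=X$. One of the $V_i$ misses $E$, so $F$ has a connected open
neighbourhood whose closure misses $E$. By (F2) with $m=1$, this neighbourhood
contains a compressible neighbourhood of $F$. Now apply lemma \ref{lem:cellular}
to $\{x\}$ and $\{y\}$.

(iii) If $A$ is cellular and $a\in A$, then $X\setminus A\cong X\setminus\{a\}$ by
the lemma, and this space is independent of $a$ by (ii). It is compressible
because, by (i), the complement of at least one cellular set is.
\end{proof}

The next lemma is our substitute for the generalised Schoenflies theorem.

\begin{lem}\label{lem:extension}
Let $\Omega$ be compressible, $e\colon\Omega\to X$ an open embedding, and
$C\subset\Omega$ compact. Then some homeomorphism of $X$ agrees with $e$ on $C$.
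\end{lem}

\begin{proof}
Both $\Omega$ and $e(\Omega)$ are compressible, so their complements are cellular.
Lemma \ref{lem:cellular} provides points $a,a'$ and homeomorphisms
$\theta\colon\Omega\to X\setminus\{a\}$ and
$\theta'\colon e(\Omega)\to X\setminus\{a'\}$ that are the identity on $C$ and on
$e(C)$, respectively. Extend $\theta'e\theta^{-1}$ to $X$.
\end{proof}

\subsection{Homeomorphisms of a compressible set}

A group $G$ is \emph{binate} if for every finitely generated subgroup $G_0$ there
are $t\in G$ and a homomorphism $\psi\colon G_0\to G$, with image commuting with
$G_0$, such that $t^{-1}\psi(g)t=g\psi(g)$ for all $g\in G_0$. Binate groups are
acyclic \cite{Var85,Ber89} and boundedly acyclic \cite{FLM23}.

\begin{lem}\label{lem:mather}
If $\Omega$ is compressible, then $\Homeo_c(\Omega)$ is binate.
\end{lem}

\begin{proof}
Let $G_0$ be supported in the compact set $C\subset\Omega$. Compressing $C$ into a
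small compressible set and pulling that set back, we find a compressible $N$ with
$C\subset N\subset\ol N\subset\Omega$. Choose $u\in\Homeo_c(\Omega)$ with
$u(\ol N)\subset N\setminus C$. The sets $u^i(C)$, $i\ge0$, are pairwise disjoint,
and $A=\bigcap_{i\ge0}u^i(N)$ is cellular and $u$-invariant.

Pick $a\in A$ and a homeomorphism $\theta\colon X\setminus A\to X\setminus\{a\}$
that is the identity outside $u(N)$. Then $\theta u\theta^{-1}$ extends to an
element $t\in\Homeo_c(\Omega)$, and the disjoint sets $t^i(C)=\theta u^i(C)$
converge to the point $a$. Hence $\psi(g)=\prod_{i\ge1}t^igt^{-i}$ is a
homeomorphism for each $g\in G_0$, and $\psi$ and $t$ have the required properties.
\end{proof}

\section{The acyclicity theorem}\label{sec:acyclic}

We prove Theorem \ref{E} by applying a single criterion twice.

\subsection{A general criterion}

The semi-simplicial set in the following proof is a nerve of cosets in the sense
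of Abels and Holz \cite{AH93}. We contract it by replacing finitely many vertices
with nearby compatible ones, a device familiar from spaces of surgery data
\cite{GRW14}.

\begin{prop}\label{prop:criterion}
Let $G\le\Homeo(X)$, and let $\cK$ be a non-empty collection of closed sets with
$\cH(K)\le G$ for all $K\in\cK$. Assume the following.
\begin{itemize}
\item[(a)] For each $p\ge0$, the groups $\cH(K_0\cup\dots\cup K_p)$ with
$K_i\in\cK$ are acyclic and boundedly acyclic, and they fall into finitely many
isomorphism classes.
\item[(b)] Let $g_1,\dots,g_m\in G$, and let $U_1,\dots,U_m$ be open sets, each
containing a member of $\cK$. Then there are $g\in G$ and $K_i'\in\cK$ such that
$K'_i\subset U_i$ and $g=g_i$ near $K_i'$ for all $i$.
\end{itemize}
Then $G$ is acyclic and boundedly acyclic.
\end{prop}

\begin{proof}
Write $[g,K]$ for the pair consisting of $K\in\cK$ and the germ of $g\in G$ along
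$K$. Let $Z_\bullet$ be the semi-simplicial set with
\[
Z_p=\bigl\{([g,K_0],\dots,[g,K_p])\mid g\in G,\ K_i\in\cK\bigr\},
\]
whose face maps omit entries. The group $G$ acts by composition. We have
$Z_p/G=\cK^{p+1}$, and the stabilisers are conjugates of the groups in (a).

We claim that every reduced $p$-cycle $z$ of $Z_\bullet$, integral or real, bounds
a chain of $\ell^1$-norm at most $(p+2)\|z\|$. Choose a representative
$g_\sigma\in G$ for each simplex $\sigma$ of $z$, and write each of the finitely
many vertices involved as $y=[g_y,K_y]$. Let $U_y$ be an open neighbourhood of
$K_y$ on which $g_y=g_\sigma$ for all simplices $\sigma$ of $z$ that have $y$ as
a vertex. By (b) there are $g\in G$ and $K'_y\subset U_y$ with
\[
y':=[g_y,K'_y]=[g,K'_y]\qquad\text{for all }y .
\]
If $\sigma=(y_0,\dots,y_p)$ is a simplex of $z$, then each tuple
$(y_0,\dots,y_i,y_i',\dots,y_p')$ is a simplex, represented by $g_\sigma$. The
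prism formula therefore gives a chain of norm at most $(p+1)\|z\|$ with boundary
$z-z'$, where $z'$ is the image of $z$ under $y\mapsto y'$. All the vertices $y'$
are represented by the single element $g$, so we can cone off $z'$ using any one
of them. This proves the claim.

Hence $Z_\bullet$ is connected and acyclic. It is also boundedly acyclic. Indeed,
a bounded $(p+1)$-cocycle $c$ defines a bounded functional $\partial w\mapsto c(w)$
on the $p$-boundaries, and any Hahn--Banach extension of it is a bounded primitive
of $c$. The quotient $\cK^{\bullet+1}$ is acyclic and boundedly acyclic, by coning
to a fixed vertex.

As the stabilisers are acyclic, the spectral sequence of the action gives
$H_*(G)\cong H_*(Z_\bullet/G)$. For bounded cohomology we use
\cite[Theorem 3.3 and Remark 3.4]{MN23}: if $G$ acts on a connected, boundedly
acyclic semi-simplicial set $Z_\bullet$ with boundedly acyclic stabilisers, of
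finitely many isomorphism types in each dimension, then
$H^*_b(G)\cong H^*_b(Z_\bullet/G)$.
\end{proof}

\subsection{The complement of a finite set}

Fix a non-empty finite set $F\subset X$. The next two lemmas supply conditions
(a) and (b) for $G=\cH(F)$.

\begin{lem}\label{lem:family}
There are continua $K_1,K_2,\dots$ containing $F$ such that every connected open
neighbourhood of $F$ contains some $K_i$, and every non-empty finite union of the
$K_i$ is cellular.
\end{lem}

\begin{proof}
Fix a countable basis of connected open sets. Let $U_1^0,U_2^0,\dots$ be those
finite unions of basic sets that are connected and contain $F$. Every connected
open neighbourhood of $F$ contains one of them. Let $I_1,I_2,\dots$ be a sequence
in which each non-empty finite set of positive integers occurs infinitely often.

We define connected open neighbourhoods $U_i^t$ of $F$ by induction on $t$. For
$i\notin I_t$ put $U^t_i=U_i^{t-1}$. For $i\in I_t$ use (F2) to choose $U_i^t$,
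together with a compressible set $\Omega_t$, such that
\[
\ol{U_i^t}\subset U_i^{t-1}
\qquad\text{and}\qquad
\bigcup_{i\in I_t}U_i^t\subset\Omega_t\subset\bigcup_{i\in I_t}U_i^{t-1}.
\]
Then $K_i=\bigcap_tU_i^t=\bigcap_t\ol{U_i^t}$ is a continuum with
$F\subset K_i\subset U_i^0$. By compactness, the sets $\Omega_t$ with $I_t=I$ form
a neighbourhood basis of $\bigcup_{i\in I}K_i$.
\end{proof}

\begin{lem}\label{lem:splice}
Let $g_1,\dots,g_m\in\cH(F)$, and let $U_1,\dots,U_m$ be connected open
neighbourhoods of $F$. Then there are $g\in\cH(F)$ and connected open sets $V_i$
with $F\subset V_i\subset U_i$ such that $g=g_i$ on $V_i$.
\end{lem}

\begin{proof}
Let $O$ be a neighbourhood of $F$ on which every $g_i$ is the identity. We apply
(F2) first to the sets $U_i$ and then to the images of the resulting sets under the
$g_i$. This allows us to assume that
\[
U_i\cap U_j\subset O\qquad\text{and}\qquad g_i(U_i)\cap g_j(U_j)\subset O
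\qquad(i\ne j).
\]
By the first inclusion, the maps $g_i|_{U_i}$ combine to a continuous open map
$e\colon\bigcup U_i\to X$. By the second, $e$ is injective: if $g_i(x)=g_j(y)$ with
$x\in U_i$, $y\in U_j$ and $i\ne j$, then this point lies in $O$ and so equals both
$x$ and $y$.

A third application of (F2) gives sets $V_i$ and a compressible
$\Omega\subset\bigcup U_i$. After shrinking the $V_i$ we have
$\bigcup\ol{V_i}\subset\Omega$. By lemma \ref{lem:extension} there is a
homeomorphism $g$ that agrees with $e$ on $\bigcup\ol{V_i}$. It is the identity
near $F$.
\end{proof}

\begin{prop}\label{prop:finite}
The group $\cH(F)$ is acyclic and boundedly acyclic.
\end{prop}

\begin{proof}
Apply proposition \ref{prop:criterion} to the continua of lemma \ref{lem:family}.
Condition (a) follows from corollary \ref{cor:cellular}(iii) and lemma
\ref{lem:mather}. For (b), the members of $\cK$ are connected and contain $F$, so
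we may replace each $U_i$ by a component that contains $F$. Now apply lemma
\ref{lem:splice} and choose $K_i'\subset V_i$.
\end{proof}

\subsection{The stable group}

\begin{proof}[Proof of Theorem \ref{E}]
It remains to treat $G=\Hst(X)$. Let $\cK$ be the collection of one-point sets.
Condition (a) holds by proposition \ref{prop:finite} and corollary
\ref{cor:cellular}(ii), which shows that the conjugacy class of $\cH(F)$ in
$\Homeo(X)$ depends only on $|F|$.

For (b), write $g_i=a_{i,r}\cdots a_{i,1}$, where $a_{i,l}$ is the identity on a
non-empty open set $O_{i,l}$. Non-empty open sets are infinite, so we can choose
points $x_i\in U_i$ whose trajectories
\[
T_i=\{a_{i,l}\cdots a_{i,1}(x_i)\mid 0\le l\le r\}
\]
are pairwise disjoint. Put $E_i=\bigcup_{j\ne i}T_j$. Moving one point at a time by
corollary \ref{cor:cellular}(ii), we find $s_{i,l}\in\cH(T_i)$ with
$s_{i,l}(E_i)\subset O_{i,l}$. The element $b_{i,l}=s_{i,l}^{-1}a_{i,l}s_{i,l}$ of
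$G$ is the identity near $E_i$, and it agrees with $a_{i,l}$ near
$a_{i,l-1}\cdots a_{i,1}(x_i)$. Hence $b_i=b_{i,r}\cdots b_{i,1}$ is the identity
near $E_i$ and agrees with $g_i$ near $x_i$. Since $x_i$ and $g_i(x_i)$ lie in
$E_j$ for all $j\ne i$, the product $g=b_1\cdots b_m$ agrees with $g_i$ near $x_i$
for every $i$.
\end{proof}

\section{Trees of manifolds}\label{sec:trees}

Fix $M$ as in Theorem \ref{B}. That theorem follows from Theorem \ref{E} and the
main result of this section.

\begin{thm}\label{thm:flexible}
The space $\cX(M)$ is a flexible continuum.
\end{thm}

If $M$ is oriented, then all manifolds in this section are oriented, all gluings
and homeomorphisms of manifolds respect orientations, and we put $\Lambda=\IZ$.
If $M$ is non-orientable, we ignore orientations and put $\Lambda=\IZ/2$.
A \emph{punctured} manifold is the complement of the interiors of finitely many
disjoint collared discs.

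We freely use the standard consequences of the stable homeomorphism and annulus
theorems for manifolds \cite{Kir69,Qui82}. In particular, connected sums are well
defined, and every homeomorphism of the boundary of a once-punctured copy of $M$
extends over that copy, subject to the above convention on orientations.

\subsection{Pinch maps}

We recall the construction from \cite[Sections 1.B--1.E]{Sw20a}. A family of sets
is \emph{null} if their diameters tend to zero. A \emph{disc family} in a compact
$n$-manifold $W$ is a null family of disjoint collared $n$-discs in $\inte W$ whose
union is dense. We need three known facts.

\begin{itemize}
\item[(D1)] Suppose a compact metric space contains a null family of disjoint
discs, each embedded in an open neighbourhood like the unit disc in $\IR^n$. Then
collapsing each disc to a point gives a homeomorphic space \cite{MOR23}.
\item[(D2)] For a disc family in $W$, such a homeomorphism can be chosen to be the
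identity on $\partial W$ \cite[Lemma 1.D.2.2]{Sw20a}.
\item[(D3)] Given two disc families in $W$, any homeomorphism of $\partial W$ that
extends over $W$ has an extension that carries the first family to the second.
This is Toru\'nczyk's lemma \cite[Lemma 1.E.2.1]{Sw20a}.
\end{itemize}

Choose a disc family in $W$ and replace each disc by a once-punctured copy of $M$.
Choose a disc family in each copy, and continue in this way. A \emph{stage} is a
manifold $L\cong W\#M\#\cdots\#M$ obtained by carrying out finitely many of the
replacements. Its remaining discs form a disc family, and collapsing them gives a
manifold $L^*\cong L$. The manifolds $L^*$ form an inverse system under the maps
that collapse the later summands. We call its limit $Y$ a tree of manifolds
\emph{with root $W$}. For $W=M$ the limit is $\cX(M)$.

The non-degenerate fibres of the projections $\pi_L\colon Y\to L^*$, for all stages
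$L$, are called \emph{branches}. A branch $B$ is a tree of manifolds whose root is
a once-punctured $M$, and its frontier is the boundary sphere $\partial B$ of that
root. Any two branches are nested or disjoint, and each lies in only finitely many
others. The fibres of $\pi_L$ become uniformly small as $L$ grows. Therefore the
branches form a null family, and every non-empty open set contains a branch.

\begin{defn}
A \emph{pinch map} $\pi\colon Y\to W$ is a map that, up to homeomorphisms of source
and target, is a projection $\pi_L$ as above. It is injective over the complement
of a countable \emph{singular set} in $\inte W$, and we identify
$\partial Y:=\pi^{-1}(\partial W)$ with $\partial W$. A compact $n$-dimensional
submanifold of $W$ is \emph{adapted} if its boundary misses the singular set.
\end{defn}

All but countably many parallel copies of a bicollared hypersurface miss the
singular set, so adapted submanifolds are plentiful.

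\begin{lem}\label{lem:pinch}
Let $\pi\colon Y\to W$ and $\pi'\colon Y'\to W'$ be pinch maps.
\begin{itemize}
\item[(i)] Preimages of connected sets under $\pi$ are connected. If $W$ is
connected, then $\pi^*\colon H^n(W,\partial W;\Lambda)\to
\check H^n(Y,\partial Y;\Lambda)$ is an isomorphism.
\item[(ii)] The restriction of $\pi$ over an adapted submanifold is a pinch map.
Gluing pinch maps along boundary components gives a pinch map.
\item[(iii)] Let $W$ be connected with non-empty boundary. If a homeomorphism
$\partial W\to\partial W'$ extends to a homeomorphism $W\to W'$, then it extends to
a homeomorphism $Y\to Y'$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The maps in the inverse system have connected fibres and degree one.

(ii) Let $q\colon L\to L^*=W$ be the quotient map and let $V\subset W$ be adapted.
By (D1), $q^{-1}(V)$ is a manifold homeomorphic to $V$. The discs that it contains
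form a disc family, and $\pi^{-1}(V)$ is the resulting tree of manifolds. For the
second statement, glue the roots and take the union of their disc families.

(iii) By (D2) and (D3), the given homeomorphism extends to a homeomorphism of roots
that matches the disc families. Its restriction to the boundary of each disc
extends over the punctured copy of $M$ attached there, and by (D3) we may again
match the disc families. Continuing gives an isomorphism of the inverse systems.
\end{proof}

Let $W$ be connected. A \emph{stabilisation} of $W$ is a connected sum of $W$ with
finitely many copies of $M$ and finitely many linear $S^{n-1}$-bundles over $S^1$.
By our convention, the twisted bundle is allowed only if $M$ is non-orientable.
The next lemma is an instance of the regrouping technique of \cite[Part 3]{Sw20a}.

\begin{lem}\label{lem:absorb}
If $Y\to W$ is a pinch map and $W'$ is a stabilisation of $W$, then there is a
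pinch map $Y\to W'$ with the same restriction to the boundary.
\end{lem}

\begin{proof}
A summand $M$ is gained by passing to a later stage.

Next let $H=S^1\times S^{n-1}$, and write $\#^kM\cong H\#M'$. Choose branches
$B_0\supset B_1\supset\cdots$, where $B_0$ is a fibre of $Y\to W$ and each $B_{j+1}$
lies $k$ generations below $B_j$. Then $B_j\setminus\inte B_{j+1}$ pinches onto a
twice-punctured $H\#M'$. Cut it along a sphere that misses the singular set into an
outer piece $A_j$ and an inner piece $A'_j$, which pinch onto twice-punctured
copies of $H$ and $M'$, respectively. Now regroup the pieces. The space
$(Y\setminus\inte B_0)\cup A_0$ pinches onto a once-punctured $W\#H$. Each
$A'_j\cup A_{j+1}$ pinches onto a twice-punctured $\#^kM$, and so can be cut into a
chain of $k$ pieces that pinch onto twice-punctured copies of $M$. As $\bigcap B_j$
is a point, $Y$ is the one-point compactification of the union of all these pieces.
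This exhibits $Y$ as a tree of manifolds with root $W\#H$.

Finally, let $M$ be non-orientable and let $\tilde H$ be the twisted bundle. Then
$W\#\tilde H\#M\cong W\#H\#M$ relative to the boundary. So $Y$ and any tree of
manifolds with root $W\#\tilde H$ pinch onto the same manifold. The argument of
lemma \ref{lem:pinch}(iii) shows that they are homeomorphic relative to the
boundary.
\end{proof}

\subsection{Compressible sets}

\begin{lem}\label{lem:ball}
If $Y$ pinches onto a stabilisation of $D^n$, then $Y\setminus\partial Y$ is
compressible.
\end{lem}

\begin{proof}
By lemmas \ref{lem:absorb} and \ref{lem:pinch}(iii) there is a pinch map
$\pi\colon Y\to D^n$. Let $C$ be a compact subset and $O$ a non-empty open subset
of $Y\setminus\partial Y$. Choose concentric adapted discs
$\Delta_1\subsetneq\Delta_2\subset\inte D^n$ such that $\pi^{-1}(\inte\Delta_1)$
contains $C$ and meets $O$. Passing to a late stage gives a pinch map
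$\pi'\colon\pi^{-1}(\Delta_2)\to W=\Delta_2\#M\#\cdots\#M$ and an adapted collared
disc $\Delta\subset\inte W$ with $\pi'^{-1}(\Delta)\subset O$.

The manifold $W\setminus\inte\Delta$ is a stabilisation of
$\Delta_2\setminus\inte\Delta_1$. By the same two lemmas there is a homeomorphism
\[
\pi^{-1}(\Delta_2\setminus\inte\Delta_1)\longrightarrow
\pi'^{-1}(W\setminus\inte\Delta)
\]
that is the identity on the outer boundary. By lemma \ref{lem:pinch}(iii), its
restriction to the inner boundary extends to a homeomorphism
$\pi^{-1}(\Delta_1)\to\pi'^{-1}(\Delta)$. Extending by the identity outside
$\pi^{-1}(\Delta_2)$ gives a compactly supported homeomorphism that maps $C$
into $O$.
\end{proof}

\subsection{Rerouting arcs through handles}

\begin{proof}[Proof of theorem \ref{thm:flexible}]
Write $X=\cX(M)$ and give each $L^*$ a smooth structure. The sets
$\pi_L^{-1}(\inte\Delta)$, for smooth adapted discs $\Delta\subset L^*$, form a
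basis of connected open sets. So $X$ is a Peano continuum. By lemma \ref{lem:ball},
these sets and the sets $X\setminus\pi_L^{-1}(\Delta)$ are compressible. This
proves (F1).

Let $F$, $O$ and $U_1,\dots,U_m$ be as in (F2), and choose continua $C_i$ with
$F\subset C_i\subset U_i$. Let $\pi\colon X\to W$ be the projection to a stage so
late that $\pi^{-1}\pi(F)\subset\inte O$ and $\pi^{-1}\pi(C_i)\subset U_i$. As $\pi$
is a closed map, $\pi(C_i)$ has a connected open neighbourhood $U_i'$ with
$\pi^{-1}(U_i')\subset U_i$. Choose small disjoint smooth discs $E_1,\dots,E_k$
around the points of $\pi(F)$, lying in every $U_i'$ and with preimages in $O$.

Since $n\ge2$, removing these discs does not disconnect $U_i'$. So for each $i$ and
each $2\le a\le k$ there is a smooth arc $\gamma_{ia}\subset U'_i$ from
$\partial E_1$ to $\partial E_a$ whose interior misses the discs. Put all these
arcs in general position. They are then disjoint if $n\ge3$, and they have finitely
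many transverse double points if $n=2$.

Choose small disjoint adapted discs $\Delta$, one around each double point and one
around a further interior point of each $\gamma_{ia}$ with $i\ge2$. Each $\Delta$
is to meet the arcs in two diameters or in one, and to lie in $U_i'$ whenever it
meets some $\gamma_{ia}$. Lemmas \ref{lem:absorb} and \ref{lem:pinch}(ii) let us
change $\pi$ over these discs to a pinch map $\pi'\colon X\to W'$, where $W'$ is
obtained by replacing each $\Delta$ with $\Delta\#(S^1\times S^{n-1})$. We reroute
the arcs inside these new pieces, keeping their endpoints on $\partial\Delta$.
\begin{itemize}
\item At a double point, we replace the two diameters by disjoint arcs in the
one-holed torus.
\item At the further point of $\gamma_{ia}$, we replace the diameter by an arc that
meets a non-separating sphere $\Sigma_{ia}=\{*\}\times S^{n-1}$ once, transversely.
\end{itemize}
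All the arcs are now disjoint. The connected sets
$\Gamma_i=\bigcup_aE_a\cup\bigcup_a\gamma_{ia}$ meet pairwise in $\bigcup_aE_a$, and
the preimages of $\Gamma_i$ and of the $\Sigma_{ia}$ lie in $U_i$.

Let $V\subset W'$ be a thin adapted regular neighbourhood of the union of all
$\Gamma_i$ and all $\Sigma_{ia}$. Suppose we cut $V$ along the spheres
$\Sigma_{ia}$ and cap off the new boundary components. This severs the tube around
every $\gamma_{ia}$ with $i\ge2$. What remains is a regular neighbourhood of
$\Gamma_1$ with some fingers attached, and this is a disc. Hence $V$ is a
stabilisation of $D^n$, and $\Omega=\pi'^{-1}(\inte V)\subset\bigcup U_i$ is
compressible by lemma \ref{lem:ball}. For $V_i$ we take the preimage of a
sufficiently small connected open neighbourhood of $\Gamma_i$. This proves (F2).
\end{proof}

\section{The stable homeomorphism theorem}\label{sec:stable}

In this section $M$ is $T^2$ or $\RP^2$, and $X=\cX(M)$. The main step towards
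Theorem \ref{C} is to move the image of a branch back onto a branch.

\begin{prop}\label{prop:straighten}
For every homeomorphism $g$ of $X$ there are branches $B_1,B_2$ and a stable
homeomorphism $\phi$ such that $\phi(B_1)=g(B_2)$.
\end{prop}

The torus has an orientation-reversing homeomorphism, so the notion of a pinch map
does not depend on the orientation of its target. Lemmas \ref{lem:pinch}(iii) and
\ref{lem:absorb}, combined with the classification of surfaces, now give the
following extension property.

\begin{itemize}
\item[(P)] Let $Y\to W$ and $Y'\to W'$ be pinch maps onto connected surfaces with
non-empty boundary. Every homeomorphism $\partial W\to\partial W'$ extends to a
homeomorphism $Y\to Y'$, provided, when $M=T^2$, that it respects the boundary
orientations for some orientations of $W$ and $W'$.
\end{itemize}

\subsection{Strategy}

Fix branches $B_2\subsetneq B$ and put $U=g(\inte B)$. Take a pinch map
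$p\colon Y\to D^2$, and identify $\inte D^2$ with $\IR^2$ by
$z\mapsto z/(1-|z|)+v$. We choose $v$ so that the singular set misses the
\emph{grid} $(\IZ\times\IR)\cup(\IR\times\IZ)$. The letter $T$ will denote a closed
unit square of the grid. Choose an adapted disc $\Delta$ in the interior of one
square $T_0$. Applying (P) first to $B\setminus\inte B_2$ and then to $B_2$, we may
identify the pair $(Y,p^{-1}\Delta)$ with $(B,B_2)$. This gives a proper map
\[
f=p\circ g^{-1}\colon U\to\IR^2\qquad\text{with}\qquad f^{-1}(\Delta)=g(B_2).
\]

\begin{lem}\label{lem:bounded}
Let $\phi$ be a homeomorphism of $U$ with $\sup_U|f\phi-f|<\infty$. Then extending
$\phi$ by the identity gives a stable homeomorphism of $X$.
\end{lem}

\begin{proof}
Let $x_j\in U$ converge to $x\in g(\partial B)$. The sequences $f(x_j)$ and
$f\phi(x_j)$ remain a bounded distance apart in $\IR^2$, so they have the same limit
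in $\partial D^2$. The fibre of $pg^{-1}$ over that limit is $\{x\}$, and therefore
$\phi(x_j)\to x$. The extension is thus a continuous bijection of $X$. It is the
identity on the non-empty open set $X\setminus g(B)$.
\end{proof}

Put $\eps=1/100$, and choose a branch $B_1\subset U$ such that $f(B_1)$ lies within
$\eps$ of the centre of $T_0$. We will construct $\phi$ as in the lemma with
$\phi(B_1)=f^{-1}(\Delta)$. To do so, we collapse small branches of $X$ to turn $U$
into a surface, and then do surgery on this surface until it is tiled in the pattern
of the grid. By (P), the surgeries do not change the homeomorphism type of $U$.

\subsection{A surface over the plane}

Call a branch $B'$ \emph{small} if $B'\subset U$, the set $f(B')$ has diameter less
than $\eps$, and $B'$ does not contain $B_1$. Every branch inside a small branch is
small. Let $\rho\colon U\to S$ be the quotient map that collapses each maximal small
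branch to a point.

Let $C\subset U$ be compact. As the branches form a null family, only finitely many
branches that meet $C$ fail to be small. Carrying out exactly the corresponding
replacements gives a stage $L$, and the fibres of $\pi_L$ that meet $C$ are the
fibres of $\rho$ that meet $C$. Letting $C$ exhaust $U$, we see that $S$ is a
connected surface, oriented if $M=T^2$, and that $\rho$ is proper. Moreover, $\rho$
has a countable singular set and is a pinch map over each adapted subsurface. The
set $P=\rho(B_1)$ is an adapted subsurface with one boundary circle, and
$\rho^{-1}(P)=B_1$.

Give $S$ a smooth structure. A partition of unity yields a smooth map
$h\colon S\to\IR^2$ with $|h\rho-f|<\eps$. After a small generic translation of $h$
we have $|h\rho-f|<2\eps$, and the following hold: the vertices of the grid are
regular values of $h$; the map $h$ is transverse to the grid lines; and the preimage
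of the grid misses the singular set of $\rho$.

The map $h$ is proper, and $h\rho$ is properly homotopic to $f$. By lemma
\ref{lem:pinch}(i) and exhaustion, $\rho$ and $f$ induce isomorphisms on
$\check H^2_c(-;\Lambda)$. Hence $h$ has degree $\pm1$ in $\Lambda$.

For each square $T$, let $T^+$ be its closed $2\eps$-neighbourhood. The continuum
$\rho(f^{-1}T^+)$ contains $h^{-1}(T)$, and its image under $h$ lies within $4\eps$
of $T$. So we can choose a smooth connected adapted subsurface $R_T\subset S$ that
contains $h^{-1}(T)$ in its interior and whose image lies within $1/4$ of $T$. We
take $\partial R_T$ transverse to the preimage of the grid. Note that $P$ lies in
$h^{-1}(\inte T_0)$ and misses $R_T$ for $T\ne T_0$.

\subsection{The surgery}

We perform two kinds of surgery on $S$. Each one removes the interiors of two
adapted discs and identifies their boundary circles.

\emph{Vertices.} The preimage of a vertex is finite. As $h$ has degree $\pm1$, we
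can group all but one of its points into pairs, with opposite local degrees if
$M=T^2$. For each pair, take discs around the two points that $h$ maps
diffeomorphically onto the same small round disc, and identify their boundaries by
means of $h$. Afterwards exactly one point lies over each vertex. The preimage of a
closed edge is then a compact $1$-manifold with exactly two boundary points, so it
consists of one arc and finitely many circles.

\emph{Edges.} For each of these circles, choose a point on it and a point on the arc
over the same edge, away from the previous surgeries and from all $\partial R_T$.
Take small discs around the two points. Each is divided into two halves, which lie
over the two squares adjacent to the edge. Identify the boundary circles so that
halves over the same square are matched. There are such identifications of either
degree, so if $M=T^2$ we can keep the surface oriented. This surgery merges the
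circle into the arc.

We assign each surgery to a square $T$ that contains its vertex or edge. We take the
discs small enough that they are pairwise disjoint and miss $P$ and every
$\partial R_{T'}$. The two discs of a surgery assigned to $T$ then lie in
$\inte R_T$. Only finitely many surgeries are assigned to each square.

Let $S'$ be the resulting surface, and let $S'_T\subset S'$ be the compact subsurface
formed by the remaining points of $h^{-1}(T)$. Its boundary is a single circle, made
up of the four arcs over the edges of $T$. Since $S'$ is connected, $S'_T$ has no
closed component, and so it is connected. The pieces $S'_T$ meet along arcs and at
vertices exactly as the squares $T$ do.

The map $\rho$ is injective over the boundary circles of the discs, so the same
surgeries can be performed on $U$. They give a space $U'\supset B_1$ and a map
$\rho'\colon U'\to S'$.

\begin{proof}[Proof of proposition \ref{prop:straighten}]
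We first construct a homeomorphism $\chi\colon U'\to U$. Identify
$\bigcup_T\partial S'_T$ with the grid by sending each arc to the corresponding
edge. By (P), this extends to homeomorphisms $\rho'^{-1}(S'_T)\to f^{-1}(T)$, which
together define $\chi$. For $T_0$ we apply (P) in two steps, first to the surfaces
$S'_{T_0}\setminus\inte P$ and $T_0\setminus\inte\Delta$, and then to $P$ and
$\Delta$. This ensures that $\chi(B_1)=f^{-1}(\Delta)$.

Next we construct a homeomorphism $\psi\colon U\to U'$. Colour the squares with the
numbers $1,\dots,4$ according to the parities of their coordinates. The surfaces
$R_T$ for distinct squares of the same colour are disjoint. Let $U_c$ be the result
of performing on $U$ the surgeries assigned to squares of colour at most $c$, so that
$U_0=U$ and $U_4=U'$.

For $T$ of colour $c$, let $R_T^-$ be obtained from $R_T$ by removing the interiors
of $P$ and of all discs used for smaller colours. Let $R_T^+$ be the result of
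performing on $R_T^-$ the surgeries assigned to $T$. These are connected surfaces
with the same non-empty boundary, and they are compatibly oriented if $M=T^2$. By
(P), the spaces lying over them are homeomorphic relative to the boundary. We use
these homeomorphisms for all $T$ of colour $c$, and the identity elsewhere. As the
$R_T$ form a locally finite family, this defines a homeomorphism
$\psi_c\colon U_{c-1}\to U_c$. The composite $\psi=\psi_4\psi_3\psi_2\psi_1$ is the
identity on $B_1$.

A point of $U_c$ is represented by one or two points of $U$. Call their images under
$f$ its \emph{positions}. The sets $f(\rho^{-1}R_T)$ have diameter less than $3$, so
the positions of any one point differ by less than $3$, and each $\psi_c$ changes
positions by a bounded amount. So does $\chi$, because a point over $S'_T$ has a
position within $2\eps$ of $T$ and is sent into $f^{-1}(T)$. Hence $\phi=\chi\psi$
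satisfies the hypothesis of lemma \ref{lem:bounded}, and
$\phi(B_1)=f^{-1}(\Delta)=g(B_2)$.
\end{proof}

\subsection{The full homeomorphism group}

\begin{proof}[Proof of Theorem \ref{C}]
We first note that $\Hst(X)$ can move any branch onto any other. Given two disjoint
branches, choose a third that is disjoint from both. The closure of the complement
of all three pinches onto a connected surface. So (P) gives a homeomorphism that
exchanges the first two branches and is the identity on the third. If two branches
are nested, we compare both with a branch disjoint from them.

Now let $g$ be a homeomorphism of $X$. By proposition \ref{prop:straighten} and the
previous paragraph, there is $g'\in\Hst(X)\cdot g$ with $g'(B_2)=B_2$. Suppose that
$M=\RP^2$, or that $g'$ preserves the orientation of the circle $\partial B_2$.
Applying (P) to $B\setminus\inte B_2$ gives a homeomorphism $k$ that equals $g'$ on
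$B_2$ and is the identity outside $B$. Both $k$ and $k^{-1}g'$ are stable, and hence
so is $g$. This settles the case of $\Pi_2$.

Let $X=\Pi$ and let $B'$ be a branch. Both $B'$ and $X\setminus\inte B'$ are inverse
limits of connected surfaces with boundary, so their second \v Cech cohomology
vanishes. The Mayer--Vietoris map $H^1(\partial B';\IZ)\to\check H^2(X;\IZ)$ is
therefore an isomorphism. Thus a homeomorphism that preserves $B'$ lies in
$\Homeo^+(\Pi)$ exactly when it preserves the orientation of $\partial B'$. Each
generator of $\Hst(\Pi)$ fixes some branch pointwise, so
$\Hst(\Pi)\le\Homeo^+(\Pi)$. The previous paragraph now gives the reverse inclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The first statement follows from Theorems \ref{B} and \ref{C}. By (P), a reflection
of the boundary of a branch extends over both sides, so the orientation character is
surjective. Its kernel is acyclic, and the second statement follows from the
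Hochschild--Serre spectral sequence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
Let $U\subsetneq X$ be open. It is the directed union of the sets
$\pi_L^{-1}(\inte V)$, where $V\subset L^*$ is adapted and $\pi_L^{-1}(V)\subset U$.
Every component of such a $V$ has non-empty boundary. Acyclic groups are closed under
finite products and directed unions, so it suffices to treat $\pi_L^{-1}(\inte V)$
for a connected $V$ with $b\ge1$ boundary circles.

By (P), this space is homeomorphic to the complement of $b$ disjoint branches in $X$.
Branches are cellular by lemma \ref{lem:ball} and corollary \ref{cor:cellular}(i).
So by lemma \ref{lem:cellular} the space is homeomorphic to the complement of $b$
points in $X$, and Theorem \ref{B} applies.
\end{proof}

\begin{thebibliography}{DLMR26}

\bibitem[AH93]{AH93} H.~Abels and S.~Holz, \emph{Higher generation by subgroups},
J. Algebra 160 (1993).

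\bibitem[An22]{An22} K.~Andritsch, \emph{Bounded cohomology of groups acting on
Cantor sets}, arXiv:2210.00459.

\bibitem[Ber89]{Ber89} A.~J.~Berrick, \emph{Universal groups, binate groups and
acyclicity}, in Group theory (Singapore, 1987), de Gruyter, 1989.

\bibitem[Bro60]{Bro60} M.~Brown, \emph{A proof of the generalized Schoenflies
theorem}, Bull. Amer. Math. Soc. 66 (1960).

\bibitem[DT19]{DT19} R.~J.~Daverman and T.~L.~Thickstun, \emph{Degree-one, monotone
self-maps of the Pontryagin surface are near-homeomorphisms}, Pacific J. Math. 303
(2019).

\bibitem[DLMR26]{DLMR26} S.~Douba, G.-S.~Lee, L.~Marquis and L.~Ruffoni,
\emph{Convex cocompact groups with three-dimensional limit sets}, arXiv:2604.00466.

\bibitem[FLM23]{FLM23} F.~Fournier-Facio, C.~L\"oh and M.~Moraschini, \emph{Bounded
cohomology and binate groups}, J. Aust. Math. Soc. 115 (2023); arXiv:2111.04305.

\bibitem[FMN24]{FMN24} F.~Fournier-Facio, N.~Monod and S.~Nariman, \emph{The bounded
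cohomology of transformation groups of Euclidean spaces and discs}, with an appendix
by A.~Kupers, arXiv:2405.20395.

\bibitem[GRW14]{GRW14} S.~Galatius and O.~Randal-Williams, \emph{Stable moduli spaces
of high-dimensional manifolds}, Acta Math. 212 (2014).

\bibitem[Har85]{Har85} J.~L.~Harer, \emph{Stability of the homology of the mapping
class groups of orientable surfaces}, Ann. of Math. 121 (1985).

\bibitem[Jak91]{Jak91} W.~Jakobsche, \emph{Homogeneous cohomology manifolds which are
inverse limits}, Fund. Math. 137 (1991).

\bibitem[Kir69]{Kir69} R.~C.~Kirby, \emph{Stable homeomorphisms and the annulus
conjecture}, Ann. of Math. 89 (1969).

\bibitem[Mat71]{Mat71} J.~N.~Mather, \emph{The vanishing of the homology of certain
groups of homeomorphisms}, Topology 10 (1971).

\bibitem[MM85]{MM85} S.~Matsumoto and S.~Morita, \emph{Bounded cohomology of certain
groups of homeomorphisms}, Proc. Amer. Math. Soc. 94 (1985).

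\bibitem[MOR23]{MOR23} J.~Meier, P.~Orson and A.~Ray, \emph{Null, recursively
starlike-equivalent decompositions shrink}, Glasg. Math. J. 65 (2023).

\bibitem[MN23]{MN23} N.~Monod and S.~Nariman, \emph{Bounded and unbounded cohomology
of homeomorphism and diffeomorphism groups}, Invent. Math. 232 (2023);
arXiv:2111.04365.

\bibitem[PW24]{PW24} M.~Palmer and X.~Wu, \emph{On the homology of big mapping class
groups}, J. Topol. 17 (2024).

\bibitem[Qui82]{Qui82} F.~Quinn, \emph{Ends of maps. III. Dimensions 4 and 5},
J. Differential Geom. 17 (1982).

\bibitem[ST96]{ST96} V.~Sergiescu and T.~Tsuboi, \emph{Acyclicity of the groups of
homeomorphisms of the Menger compact spaces}, Amer. J. Math. 118 (1996).

\bibitem[\'Sw20a]{Sw20a} J.~\'Swi\k{a}tkowski, \emph{Trees of metric compacta and
trees of manifolds}, Geom. Topol. 24 (2020). Numbering as in arXiv:1304.5064.

\bibitem[\'Sw20b]{Sw20b} J.~\'Swi\k{a}tkowski, \emph{Trees of manifolds as boundaries
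of spaces and groups}, Geom. Topol. 24 (2020); arXiv:1304.5067.

\bibitem[Thu74]{Thu74} W.~Thurston, \emph{Foliations and groups of diffeomorphisms},
Bull. Amer. Math. Soc. 80 (1974).

\bibitem[Var85]{Var85} K.~Varadarajan, \emph{Pseudo-mitotic groups}, J. Pure Appl.
Algebra 37 (1985).

\end{thebibliography}
\end{document}
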